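\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\mm}{\mathbf{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exe}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\title{A short proof of the asymptotic expansion for smooth functions of polynomials in GUE and deterministic matrices}
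\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X^N$ be independent GUE matrices of size $N$, $Z^N$ deterministic matrices of the same size, and $P$ a self-adjoint noncommutative polynomial. Parraud proved that the expected normalized trace of $f(P(X^N,Z^N))$ can be expanded to any order in powers of $N^{-2}$ when $f$ is smooth, with explicit error bounds, and with coefficients that only depend on $f$ near the spectrum of the free model. We give a short self-contained proof of this theorem. Its main step is to sort non-crossing pairings by the innermost pair joining two words. This exhibits the factor $N^{-2}$ without auxiliary random matrices, a second interpolation or a genus expansion. The proof needs one derivative fewer than the original one and gives smaller constants.
\end{abstract}

\section{Introduction}

The expected normalized trace of a word in independent GUE matrices is a polynomial in $N^{-2}$ whose coefficients count maps according to their genus. This observation goes back to 't Hooft \cite{thooft} and to Br\'ezin, Itzykson, Parisi and Zuber \cite{bipz}, and it underlies the work of Harer and Zagier \cite{hz} on moduli spaces of curves. Voiculescu \cite{voi} showed that the leading term is a moment of a free semicircular system.

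To show that an interval contains no eigenvalue, one wants such an expansion for test functions supported in that interval, which cannot be polynomials. For a single matrix, smooth functions were treated to all orders in \cite{em,ht12}. For several matrices, Haagerup and Thorbj\o rnsen \cite{ht} obtained the leading term with an error of order $N^{-2}$, and Schultz \cite{schultz} computed the first correction for real and symplectic ensembles. Collins, Guionnet and Parraud \cite{cgp} then introduced an interpolation between GUE matrices and semicircular variables, from which Parraud \cite{par} derived the full expansion in the presence of deterministic matrices. The purpose of this paper is to give a simpler proof of his result, in the following form. We write $\tr$ for the normalized trace and $\norm{f}_{\CC^p}=\sum_{l=0}^p\norm{f^{(l)}}_\infty$.

\begin{theorem}\label{main}
Consider
\begin{itemize}
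\item independent GUE matrices $X^N=(X_1^N,\dots,X_d^N)$ of size $N$,
\item a family $Z^N=(Z^N_1,\dots,Z^N_q)$ made of deterministic matrices of size $N$ and their adjoints,
\item a self-adjoint polynomial $P=\sum_M c_M M$, where the sum has $\mm$ terms, the monomials $M$ have degree at most $n$, with $n\geq1$, and $|c_M|\leq c_{\max}$,
\item the spectrum $\Sigma$ of $P(x,Z^N)$, where $x$ is a free semicircular system free from $\M_N(\C)$.
\end{itemize}
Put $C_{\max}=\max\{1,c_{\max}\}$, $K_N=\max\{14,\max_l\norm{Z_l^N}\}$, $\widehat K_N=\max\{2,\max_l\norm{Z_l^N}\}$ and
$$\Lambda_j(\kappa)=\big(6\,n\,\kappa^n\,C_{\max}\,\mm\big)^{4j}\,j^{3j},\qquad \Lambda_0(\kappa)=1.$$
There are linear forms $f\mapsto\alpha_j^P(f,Z^N)$, defined for $\norm{f}_{\CC^{4j+1}}<\infty$ and depending on $N$ and $Z^N$ only through the $*$-distribution of $Z^N$, with the following properties. For all $N\geq1$, $k\geq0$ and $f$ with $\norm{f}_{\CC^{4k+5}}<\infty$,
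\begin{equation}\label{remainder}
\Bigg|\E\Big[\tr f\big(P(X^N,Z^N)\big)\Big]-\sum_{j=0}^k\frac{\alpha_j^P(f,Z^N)}{N^{2j}}\Bigg|\leq\frac{\Lambda_{k+1}(K_N)}{N^{2k+2}}\,\norm{f}_{\CC^{4k+5}}.
\end{equation}
For all $j\geq0$,
\begin{equation}\label{coeffbound}
\big|\alpha_j^P(f,Z^N)\big|\leq\Lambda_j(\widehat K_N)\,\norm{f}_{\CC^{4j+1}}.
\end{equation}
Two functions that agree on a neighborhood of $\Sigma$ have the same coefficients. In particular, all the coefficients of $f$ vanish if its support does not meet $\Sigma$.
\end{theorem}

Some comments on the statement are in order.
\begin{itemize}
\item In \cite[Theorem 1.1]{par}, one assumes $k\leq cN/n$, and the right sides of \eqref{remainder} and \eqref{coeffbound} are
$$N^{-2k-2}\norm{f}_{\CC^{4k+6}}\big(Cn^2K_N^nC_{\max}\mm\big)^{4k+5}k^{12k}\quad\text{and}\quad\norm{f}_{\CC^{4j+2}}\big(Cn^2\widehat K_N^nC_{\max}\mm\big)^{4j+1}j^{12j},$$
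with an unspecified constant in place of $14$. Since $(k+1)^{3k+3}\leq3^{4k}k^{3k}$, Theorem \ref{main} implies that statement with $C=18$ and any $c$. The variant with Fourier moments, \cite[Theorem 3.4]{par}, is discussed in Remark \ref{fourier}.
\item The coefficients are given explicitly by \eqref{defgh} and \eqref{defalpha}. They coincide with those of \cite{par}, as one sees by replacing $Z^N$ with $Z^N\otimes I_l$ and letting $l$ tend to infinity.
\item Multiplying by a cutoff equal to $1$ near $\Sigma$ extends $\alpha_j^P(\cdot,Z^N)$ to all functions of class $\CC^{4j+1}$.
\end{itemize}

Let us compare the proof with earlier ones. Along the interpolation of \cite{cgp}, the derivative of the expected trace is the difference of two terms, produced by Gaussian and by free integration by parts. The difficulty is to write this difference as $N^{-2}$ times an expression to which the argument can be applied again. In \cite{par}, the semicircular variables are approximated by larger GUE matrices, the difference is identified with a covariance in the limit, and this covariance is computed by a second interpolation. The iteration is organized by a recursive family of index sets, and the claim on the support is proved separately by concentration of measure. Jekel \cite{jekel} streamlined the resulting formula and proved it for polynomial test functions, using a genus expansion for mixtures of GUE and semicircular variables. His formula also has two interpolation parameters per order. Jekel, Nikitopoulos and Parraud \cite{jnp} extended the expansion to spaces of noncommutative smooth functions. The polynomial method \cite{cgtv,cgv,cn} is a different route to expansions for smooth functions. It allows deterministic coefficients acting on a separate tensor factor, but we know of no version of it that covers the matrices $Z^N$ of Theorem \ref{main}.

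Our proof rests on two simplifications.
\begin{itemize}
\item The difference of the two terms is computed exactly, for each fixed value of the GUE matrices, by selecting the innermost pair that joins two words in a non-crossing pairing (Lemma \ref{key}). No approximation and no second parameter are needed, and the same operator is applied at every order.
\item We work with resolvents, whose derivatives are finite sums of words. The error bound then reduces to counting letters, and the claim on the support can be read off from the formula for the coefficients.
\end{itemize}
Several ingredients are borrowed. The interpolation comes from \cite{cgp}, and the idea of iterating it after introducing free copies of the variables comes from \cite{par}. Indexing the variables by vectors, and reading the fourth derivative as a pair of crossing chords, are due to Jekel \cite{jekel}. The passage from resolvents to smooth functions follows \cite{ht,schultz}. The identity \eqref{innermost} is an elementary property of non-crossing pairings, for which we claim no originality; related decompositions appear in \cite{partensor}. To our knowledge, its use in place of the second interpolation is new. From free probability we use only the existence of free products and the moment formula in Proposition \ref{wick}.

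For completeness, we also recall how the theorem locates the spectrum.

\begin{cor}[{\cite[Corollary 1.2]{par}}]\label{spectrum}
Fix $P$ and $0<\alpha<1/2$, and suppose that the norms of the matrices $Z_l^N$ are bounded in $N$. Almost surely, for all large $N$, each eigenvalue of $P(X^N,Z^N)$ is at distance less than $N^{-\alpha}$ from the spectrum of $P(x,Z^N)$.
\end{cor}

\section{Framework and standard facts}

From now on $N$ is fixed, and we write $X$ and $Z$ for $X^N$ and $Z^N$. The matrix units are denoted by $E_{a,b}$. We will use the following two identities, valid for all $R,R'\in\M_N(\C)$:
\begin{equation}\label{units}
\frac1N\sum_{a,b}\tr(RE_{a,b}R'E_{b,a})=\tr(R)\tr(R'),\qquad
\frac1N\sum_{a,b}\tr(RE_{a,b})\tr(R'E_{b,a})=\frac{\tr(RR')}{N^2}.
\end{equation}

\subsection{Semicircular variables free from the matrices}

By \cite[Theorem 7.9]{ns}, there is a $\CC^*$-algebra $\A_N$ with a faithful tracial state $\tau$ which contains $\M_N(\C)$ as a unital subalgebra, together with a free semicircular system $(s_{i,\nu})_{1\leq i\leq d,\,\nu\geq0}$ free from $\M_N(\C)$. On matrices, $\tau=\tr$. We take $x=(s_{1,0},\dots,s_{d,0})$. For $V\in\A_N$, let $[V]$ be the matrix such that $\tr([V]R)=\tau(VR)$ for every matrix $R$. Then $\tr[V]=\tau(V)$ and $[RVR']=R[V]R'$.

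An \textbf{$s$-monomial} is a product $V=R_0s_{\lambda_1}R_1\cdots s_{\lambda_p}R_p$, where the $R_l$ are matrices and each $\lambda_l$ is an index $(i,\nu)$. A \textbf{pairing} of $V$ is a non-crossing pair partition $\pi$ of its semicircular factors in which paired factors have the same index. We associate to $\pi$ the matrix $V_\pi$ obtained by repeatedly replacing a block $s_\lambda Rs_\lambda$, with $R$ a matrix and the two ends paired by $\pi$, by the scalar $\tr(R)$. The next formula is \cite[Theorem 14.4]{ns}, in the case where one of the two free families is a semicircular system.

\begin{prop}\label{wick}
For every $s$-monomial $V$, one has $\tau(V)=\sum_\pi\tr(V_\pi)$, where $\pi$ runs over the pairings of $V$.
\end{prop}

Applying this to $VR$ gives $[V]=\sum_\pi V_\pi$. Hence $[V]$ does not change when the semicircular variables are renamed injectively, and
\begin{equation}\label{disjoint}
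[VW]=[V][W]\quad\text{if $V$ and $W$ have no semicircular variable in common.}
\end{equation}

Let $\mathcal H$ be the space of finitely supported real sequences $u=(u_\nu)_{\nu\geq0}$, with its usual inner product and basis $(e_\nu)$, and put $s_i(u)=\sum_\nu u_\nu s_{i,\nu}$. If $|u|=1$, Proposition \ref{wick} shows that $s(u)=(s_1(u),\dots,s_d(u))$ has the same joint moments with the matrices as $x$. As $\tau$ is faithful, the spectrum of a self-adjoint element is the support of its distribution. Therefore
\begin{equation}\label{samespec}
\norm{s_i(u)}=2|u|\ \text{ for all }u,\qquad P(s(u),Z)\text{ has spectrum }\Sigma\ \text{ if }|u|=1.
\end{equation}

\subsection{Words and their derivatives}

A \textbf{label} is a vector $u\in\mathcal H$ with $|u|\leq1$. Given a label $u$ and $z\in\C\setminus\R$, we set
$$Y_i(u)=\sqrt{1-|u|^2}\,X_i+s_i(u),\qquad G(u)=\big(z-P(Y(u),Z)\big)^{-1}.$$
Thus $Y(0)=X$, while $Y(u)=s(u)$ is not random when $|u|=1$. We always have $\norm{Y_i(u)}\leq\norm{X_i}+2$ and $\norm{G(u)}\leq|\Im z|^{-1}$.

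A \textbf{word} is a formal product of letters $Z_l$, $Y_i(u)$ and $G(u)$. It has \textbf{level} $t$ if all its labels satisfy $1-|u|^2=t$. Operations on words are performed formally and extended linearly. Inside a trace or a norm, a word stands for its value in $\A_N$, which depends on $X$ and $z$. For a monomial $M$, we write $M(u)$ for the word $M(Y(u),Z)$.

\begin{defi}
The list $\Cut_i(W)$ of \textbf{cuts} of a word $W$ consists of the following quadruples $(\gamma,u,W_1,W_2)$:
\begin{itemize}
\item $(1,u,U,V)$, for each factorization $W=U\,Y_i(u)\,V$,
\item $\big(c_M,\,u,\,U\,G(u)M'(u),\,M''(u)G(u)\,V\big)$, for each factorization $W=U\,G(u)\,V$, each monomial $M$ of $P$ and each factorization $M=M'X_iM''$.
\end{itemize}
The noncommutative derivative and the cyclic derivative of $W$ are
$$\partial_iW=\sum_{\Cut_i(W)}\gamma\,W_1\otimes W_2,\qquad D_iW=\sum_{\Cut_i(W)}\gamma\,W_2W_1.$$
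\end{defi}

Suppose that the variables $Y_i(u)$ of $W$ are moved with self-adjoint velocities $H_i$ that do not depend on $u$. The Leibniz rule and the formula $\dot G=G\dot PG$ show that the derivative of $W$ is
\begin{equation}\label{chain}
\dot W=\sum_i\sum_{\Cut_i(W)}\gamma\,W_1H_iW_2,\qquad\text{so that}\qquad\tau(\dot W)=\sum_i\tau(D_iW\cdot H_i).
\end{equation}

For $l=1,2,3$, let $W^{(l)}$ be obtained from $W$ by applying the isometry $e_\nu\mapsto e_{3\nu+l}$ to all its labels. These three isometries have disjoint sets of coordinates as their ranges, and none of them uses $e_0$.

\begin{defi}
For words $A$, $B$ and $W$, we set
$$\Gamma(A\otimes B)=\sum_{i=1}^d\ \sum_{\substack{(\gamma,u,A_1,A_2)\in\Cut_i(A)\\(\delta,v,B_1,B_2)\in\Cut_i(B)}}\gamma\,\delta\,\langle u,v\rangle\ B_1^{(1)}A_2^{(2)}(A_1B_2)^{(3)},\qquad LW=\frac12\sum_{i=1}^d\Gamma(\partial_iD_iW).$$
\end{defi}

Each term of $LW$ is obtained by making four cuts, then reordering and relabeling the pieces. The operator $L$ preserves the level, and all the labels in $LW$ are orthogonal to $e_0$.

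\subsection{GUE matrices}

Let $(H_\beta)$ be an orthonormal basis of the Hermitian matrices for the non-normalized trace. Independent GUE matrices are given by $X_i=N^{-1/2}\sum_\beta\zeta_{i,\beta}H_\beta$, where the $\zeta_{i,\beta}$ are independent standard Gaussian variables. For words $A$ and $B$, put
$$\Theta(A\otimes B)=\frac1N\sum_{a,b}\tau(AE_{a,b}BE_{b,a}).$$

\begin{lemma}\label{gue}
If $W$ is a word of level $t$, then $\E[\tau(WX_i)]=\sqrt t\ \E[\Theta(\partial_iW)]$. Moreover, $\E[\norm{X_i}^{4N}]\leq12^{4N}$.
\end{lemma}

\begin{proof}
The word $W$ is a smooth function of the $\zeta_{i,\beta}$, and it grows at most polynomially, as do its derivatives. By Gaussian integration by parts and \eqref{chain},
$$\E[\tau(WX_i)]=\frac{\sqrt t}N\sum_{\Cut_i(W)}\gamma\sum_\beta\E[\tau(W_1H_\beta W_2H_\beta)].$$
The first claim follows since $\sum_\beta H_\beta\otimes H_\beta=\sum_{a,b}E_{a,b}\otimes E_{b,a}$.

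By comparing volumes, the unit sphere of $\C^N$ has a $1/4$-net with at most $9^{2N}$ points, and $\norm{X_i}\leq2\max_v|\langle v,X_iv\rangle|$, where $v$ runs over the net. Each $\langle v,X_iv\rangle$ is a centered Gaussian variable of variance $1/N$, whose moment of order $4N$ is at most $4^{2N}$. Hence $\E[\norm{X_i}^{4N}]\leq2^{4N}9^{2N}4^{2N}=12^{4N}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{An exact covariance formula}

The first identity below is the usual Schwinger--Dyson equation for semicircular variables. The second one is the source of the factor $N^{-2}$.

\begin{lemma}\label{key}
For every value of $X$, every $z\in\C\setminus\R$ and all words $A$ and $B$,
\begin{align}
\tau(A\,s_{i,0})&=\sum_{\Cut_i(A)}\gamma\,u_0\,\tau(A_1)\tau(A_2),\label{sd}\\
\Theta(A\otimes B)&=\tau(A)\tau(B)+\frac1{N^2}\,\tau\big(\Gamma(A\otimes B)\big).\label{cov}
\end{align}
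\end{lemma}

\begin{proof}
\textbf{Step 1: the innermost pair.} We claim that any two $s$-monomials $V$ and $W$ satisfy
\begin{equation}\label{innermost}
\tau(VW)=\tr\big([V][W]\big)+\sum_\lambda\ \sum_{\substack{V=V_1s_\lambda V_2\\W=W_1s_\lambda W_2}}\tr\big([V_2][W_1]\big)\ \tau(V_1W_2).
\end{equation}
Expand the left side with Proposition \ref{wick}. The pairings in which no pair joins $V$ to $W$ contribute $\tr([V][W])$. In any other pairing $\pi$, the pairs joining $V$ to $W$ are nested, so one of them is innermost. It determines a factorization $VW=V_1\,s_\lambda\,V_2W_1\,s_\lambda\,W_2$. The rest of $\pi$ consists of arbitrary pairings $\pi_1$ of $V_2$, $\pi_2$ of $W_1$ and $\pi_3$ of $V_1W_2$, and
$$(VW)_\pi=\tr\big((V_2)_{\pi_1}(W_1)_{\pi_2}\big)\,(V_1W_2)_{\pi_3}.$$
Taking the trace and summing over $\pi_1,\pi_2,\pi_3$ proves \eqref{innermost}.

\textbf{Step 2: words without resolvents.} Let $A$ and $B$ be $s$-monomials. With $V=A$ and $W=s_{i,0}$, Equation \eqref{innermost} reads $\tau(As_{i,0})=\sum_{A=A_1s_{i,0}A_2}\tau(A_1)\tau(A_2)$. Next take $V=AE_{a,b}$ and $W=BE_{b,a}$, sum over $a,b$ and divide by $N$. By \eqref{units}, we obtain
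$$\frac1N\sum_{a,b}\tau(AE_{a,b}BE_{b,a})=\tau(A)\tau(B)+\frac1{N^2}\sum_\lambda\ \sum_{\substack{A=A_1s_\lambda A_2\\B=B_1s_\lambda B_2}}\tr\big([B_1][A_2][A_1B_2]\big).$$
By \eqref{disjoint}, the last trace equals $\tau\big(B_1^{(1)}A_2^{(2)}(A_1B_2)^{(3)}\big)$, where the superscript $(l)$ renames $s_{i,\nu}$ as $s_{i,3\nu+l}$.

Since $X$ is fixed, a word without resolvents is a linear combination of $s$-monomials. The coefficient of $s_{i,\nu}$ in $Y_i(u)$ is $u_\nu$, and $\sum_\nu u_\nu v_\nu=\langle u,v\rangle$. Thus \eqref{sd} and \eqref{cov} hold for such words by multilinearity.

\textbf{Step 3: general words.} Let $\rho=\max\{\widehat K_N,2+\max_i\norm{X_i}\}$, and suppose first that $|z|>\mm C_{\max}\rho^n$. Replace each letter $G(u)$ by $\sum_{p\geq0}z^{-p-1}P(u)^p$, where $P(u)=\sum_Mc_MM(u)$, expand into words, and apply Step 2. A cut falling in one of these series is specified by a factorization $M=M'X_iM''$ and by the numbers $p'$ and $p''$ of factors $P(u)$ to its left and to its right. Summing
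$$c_M\,z^{-p'-1}P(u)^{p'}M'(u)\otimes M''(u)P(u)^{p''}z^{-p''-1}$$
over $p'$ and $p''$ gives $c_M\,G(u)M'(u)\otimes M''(u)G(u)$, which is the corresponding cut of $G(u)$. All the series converge absolutely, because the letters other than resolvents have norm at most $\rho$. So \eqref{sd} and \eqref{cov} hold for large $|z|$. Both sides are holomorphic in the upper and lower half-planes, hence they agree on $\C\setminus\R$.
\end{proof}

\subsection{The expansion of the resolvent}

Let $W$ be a word of level $t$ whose labels are orthogonal to $e_0$. For $0\leq r\leq t$, let $S_rW$ be the word of level $r$ obtained by replacing each label $u$ with $u+\sqrt{t-r}\,e_0$. In other words, $\sqrt t\,X_i$ is replaced by $\sqrt r\,X_i+\sqrt{t-r}\,s_{i,0}$. Note that $S_tW=W$, and that $S_0W$ is not random.

\begin{prop}\label{onestep}
For such a word $W$,
$$\E[\tau(W)]=\tau(S_0W)+\frac1{N^2}\int_0^t\E\big[\tau(LS_rW)\big]\,dr.$$
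\end{prop}

\begin{proof}
The function $r\mapsto\E[\tau(S_rW)]$ is continuous on $[0,t]$. On $(0,t)$ we may differentiate under the expectation, since the derivative is bounded by a polynomial in the $\norm{X_i}$, locally uniformly in $r$. We apply \eqref{chain}, then Lemma \ref{gue} and \eqref{sd} to the words of $D_iS_rW$, which have level $r$ and labels with $u_0=\sqrt{t-r}$. This gives
\begin{align*}
\frac d{dr}\E[\tau(S_rW)]&=\frac12\sum_i\E\left[\tau\left(D_iS_rW\cdot\Big(\frac{X_i}{\sqrt r}-\frac{s_{i,0}}{\sqrt{t-r}}\Big)\right)\right]\\
&=\frac12\sum_i\E\Big[(\Theta-\tau\otimes\tau)(\partial_iD_iS_rW)\Big].
\end{align*}
By \eqref{cov}, this equals $N^{-2}\,\E[\tau(LS_rW)]$, which is continuous on $[0,t]$. It remains to integrate.
\end{proof}

\begin{exe}
Take $W=Y_1(0)Z_1Y_1(0)Z_2Y_1(0)Z_3Y_1(0)Z_4$, which has level $1$. Then $LS_rW$ has four terms, each of trace $\frac12(1-r)\tr(Z_4Z_3Z_2Z_1)$. We recover the familiar contribution $N^{-2}\tr(Z_4Z_3Z_2Z_1)$ of the crossing pairing.
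\end{exe}

We now iterate. Let $\Delta_j=\{1\geq t_1\geq\dots\geq t_j\geq0\}$, a simplex of volume $1/j!$, and define
$$Q_0=G(0),\qquad Q_j=LS_{t_j}Q_{j-1}.$$
Then $Q_j$ is a finite linear combination of words of level $t_j$, with $t_0=1$. Their labels are orthogonal to $e_0$, and their labels and coefficients depend continuously on $(t_1,\dots,t_j)\in\Delta_j$. We set
\begin{equation}\label{defgh}
g_j(z)=\int_{\Delta_j}\tau(S_0Q_j)\,dt_1\cdots dt_j,\qquad h_j(z)=\int_{\Delta_j}\E[\tau(Q_j)]\,dt_1\cdots dt_j.
\end{equation}
These functions are holomorphic on $\C\setminus\R$. In particular,
$$g_0(z)=\tau\big((z-P(x,Z))^{-1}\big),\qquad h_0(z)=\E\big[\tr(z-P(X,Z))^{-1}\big].$$
Proposition \ref{onestep} says that $h_j=g_j+N^{-2}h_{j+1}$. Consequently, for every $k\geq0$,
\begin{equation}\label{expansion}
h_0=\sum_{j=0}^k\frac{g_j}{N^{2j}}+\frac{h_{k+1}}{N^{2k+2}}.
\end{equation}

\begin{lemma}\label{bounds}
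Let $j\geq1$ and $y\neq0$. Then
$$\int_\R|g_j(w+\ii y)|\,dw\leq\pi\,\Lambda_j(\widehat K_N)\max\big\{|y|^{-1},|y|^{-4j}\big\}.$$
If $jn\leq N$, the same bound holds for $h_j$, with $K_N$ in place of $\widehat K_N$. Moreover, $g_j$ extends holomorphically to $\C\setminus\Sigma$, and $g_j(z)=O(|z|^{-2})$ at infinity.
\end{lemma}

\begin{proof}
Each term of $Q_j$ comes from $G(0)$ by $4j$ successive cuts. A cut either deletes a letter $Y_i(u)$, or adds one resolvent and fewer than $n$ other letters. After $l$ cuts, the pieces therefore contain in total at most $l+1$ resolvents and at most $ln$ other letters. The sum of $|\gamma|$ over all possible next cuts, for all values of $i$, is then at most
$$(l+1)\,n\,\mm\,C_{\max}+ln\leq2(l+1)\,n\,\mm\,C_{\max}.$$
The remaining factors, $\frac12$ and $\langle u,v\rangle$, have modulus at most $1$. Also, the first cut produces two resolvents, and no cut deletes one. We conclude that:
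\begin{itemize}
\item the moduli of the coefficients of $Q_j$ add up to at most $(4j)!\,(2n\mm C_{\max})^{4j}$,
\item each word of $Q_j$ has between $2$ and $4j+1$ resolvents, and at most $4jn$ other letters.
\end{itemize}
The same is true of $S_0Q_j$.

Consider a word $W$ with $\ell\geq2$ resolvents, and let $\Pi$ be the product of the norms of its other letters. Choose two of the resolvents, $G(u)$ and $G(v)$, and write $\norm{V}_2^2=\tau(V^*V)$. At $z=w+\ii y$, the Cauchy--Schwarz inequality gives
$$|\tau(W)|\leq\Pi\,|y|^{2-\ell}\,\norm{G(u)}_2\norm{G(v)}_2.$$
By the spectral theorem, $\int_\R\norm{G(u)}_2^2\,dw=\pi/|y|$, and likewise for $G(v)$. Hence
$$\int_\R|\tau(W)|\,dw\leq\pi\,\Pi\,|y|^{1-\ell}.$$
For the words of $S_0Q_j$, we have $\Pi\leq\widehat K_N^{4jn}$ by \eqref{samespec}. For those of $Q_j$, Lemma \ref{gue} shows that each factor of $\Pi$ has $L^{4N}$-norm at most $K_N$. If $jn\leq N$, H\"older's inequality then gives $\E[\Pi]\leq K_N^{4jn}$. Summing over the words and integrating over $\Delta_j$ proves both bounds, since $(4j)!/j!\leq(4j)^{3j}\leq3^{4j}j^{3j}$.

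Finally, all the labels of $S_0Q_j$ are unit vectors. By \eqref{samespec}, each resolvent in $S_0Q_j$ is holomorphic on $\C\setminus\Sigma$, with norm $\dist(z,\Sigma)^{-1}$. As each word contains at least two resolvents, the last claim follows.
\end{proof}

\subsection{From resolvents to smooth functions}

For $g$ holomorphic on $\C\setminus\R$, we define, whenever the limit exists,
$$\langle g,f\rangle=\lim_{\varepsilon\downarrow0}\frac1{2\pi\ii}\int_\R f(w)\big(g(w-\ii\varepsilon)-g(w+\ii\varepsilon)\big)\,dw.$$
If $g(z)=\int(z-a)^{-1}d\mu(a)$ for a probability measure $\mu$, the expression under the limit is the integral against $\mu$ of the Poisson regularization of $f$. So $\langle g,f\rangle=\int f\,d\mu$ for every bounded continuous $f$. For the other terms of \eqref{expansion}, we use the following form of a classical fact on boundary values; compare \cite[Theorem 3.1.11]{hor} and \cite[Theorem 6.2]{ht}.

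\begin{lemma}\label{boundary}
Let $p\geq1$, and let $g$ be holomorphic on $\C\setminus\R$, with $\int_\R|g(w+\ii y)|\,dw\leq\pi\Lambda|y|^{-p}$ for $0<|y|\leq1$. If $\norm{f}_{\CC^{p+1}}<\infty$, then $\langle g,f\rangle$ exists and $|\langle g,f\rangle|\leq\Lambda\norm{f}_{\CC^{p+1}}$.
\end{lemma}

\begin{proof}
For $0<y\leq1$ and $0\leq l\leq p+1$, put $F_l(y)=\int_\R f^{(l)}(w)g(w+\ii y)\,dw$, so that $|F_l(y)|\leq\pi\Lambda\norm{f^{(l)}}_\infty y^{-p}$. If $f$ has compact support, the Cauchy--Riemann equation and an integration by parts give $F_l'=-\ii F_{l+1}$ for $l\leq p$. Taylor's formula at $y=1$ then reads
$$F_0(\varepsilon)=\sum_{l=0}^p\frac{\ii^l(1-\varepsilon)^l}{l!}F_l(1)+\frac{\ii^{p+1}}{p!}\int_\varepsilon^1(y-\varepsilon)^pF_{p+1}(y)\,dy.$$
This identity extends to general $f$ by dominated convergence: apply it to $f(w)\chi(w/T)$, where $\chi$ is a smooth compactly supported function equal to $1$ near $0$, and let $T\to\infty$. Since $(y-\varepsilon)^py^{-p}\leq1$, the right side converges as $\varepsilon\downarrow0$ and is bounded by $\pi\Lambda\norm{f}_{\CC^{p+1}}$. The lower half-plane is handled in the same way.
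\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We define
\begin{equation}\label{defalpha}
\alpha_j^P(f,Z^N)=\langle g_j,f\rangle.
\end{equation}
For $j=0$ this is $\tau(f(P(x,Z)))$, which satisfies \eqref{coeffbound}. For $j\geq1$, the existence of the limit and \eqref{coeffbound} follow from Lemmas \ref{bounds} and \ref{boundary}, with $p=4j$. The formal expression $S_0Q_j$ involves neither $N$ nor the values of the matrices $Z$. By the Neumann series and Proposition \ref{wick}, the $*$-distribution of $Z$ thus determines $g_j(z)$ for large $|z|$. It therefore determines $g_j$, and with it $\alpha_j^P(\cdot,Z^N)$.

Suppose that $f$ vanishes on a neighborhood of $\Sigma$. Then $\tau(f(P(x,Z)))=0$. For $j\geq1$, the last claim of Lemma \ref{bounds} shows that on the support of $f$, the difference $g_j(w-\ii\varepsilon)-g_j(w+\ii\varepsilon)$ tends to $0$ and is dominated by a multiple of $(1+w^2)^{-1}$. So $\langle g_j,f\rangle=0$. By linearity, functions that agree near $\Sigma$ have the same coefficients.

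It remains to prove \eqref{remainder}. Suppose first that $(k+1)n\leq N$. Since $\langle h_0,f\rangle=\E[\tr f(P(X,Z))]$, Equation \eqref{expansion} shows that the left side of \eqref{remainder} equals $N^{-2k-2}|\langle h_{k+1},f\rangle|$. Lemmas \ref{bounds} and \ref{boundary}, with $p=4k+4$, give the required bound.

If $(k+1)n>N$, the triangle inequality is enough. Indeed,
$$\theta=N^{-2}\big(6nK_N^nC_{\max}\mm\big)^4(k+1)^3\geq2,$$
and $N^{-2j}\Lambda_j(\widehat K_N)\leq\theta^j$ for $j\leq k$. By \eqref{coeffbound}, the left side of \eqref{remainder} is at most
$$\Big(1+\sum_{j=0}^k\theta^j\Big)\norm{f}_{\CC^{4k+1}}\leq\theta^{k+1}\norm{f}_{\CC^{4k+5}},$$
which is the right side of \eqref{remainder}.
\end{proof}

\begin{rem}\label{fourier}
Lemma \ref{bounds} also gives estimates in terms of Fourier moments, as in \cite[Theorem 3.4]{par}. Let $j\geq1$, and let $(g,\Lambda)$ be $(g_j,\Lambda_j(\widehat K_N))$, or $(h_j,\Lambda_j(K_N))$ with $jn\leq N$. For $f(w)=e^{\ii\xi w}$, the function $F_0$ of the proof of Lemma \ref{boundary} is defined for all $y>0$ and satisfies $F_0'=\xi F_0$. If $\xi=0$, it is constant and tends to $0$ at infinity, so it vanishes. Otherwise,
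$$|F_0(\varepsilon)|\leq e\,\big|F_0(\varepsilon+|\xi|^{-1})\big|\leq e\,\pi\Lambda\,\big(|\xi|+\xi^{4j}\big).$$
The same holds in the lower half-plane. If $f(w)=\int e^{\ii\xi w}d\mu(\xi)$ for a complex measure $\mu$ with a finite moment of order $4j$, dominated convergence shows that $\langle g,f\rangle$ exists and that
$$|\langle g,f\rangle|\leq e\,\Lambda\int\big(|\xi|+\xi^{4j}\big)\,d|\mu|(\xi).$$
This bounds the coefficients, and also the remainder when $(k+1)n\leq N$.
\end{rem}

\section{A consequence of Theorem \ref{main}}

\begin{proof}[Proof of Corollary \ref{spectrum}]
We follow the argument of \cite{par}. Put $\varepsilon=N^{-\alpha}$. Let $f$ be the convolution of the indicator function of $\{w:\dist(w,\Sigma)\geq\varepsilon/2\}$ with a fixed smooth probability density, rescaled so as to be supported in $[-\varepsilon/4,\varepsilon/4]$. Then $f$ is non-negative, vanishes near $\Sigma$, and equals $1$ at distance at least $\varepsilon$ from $\Sigma$. Moreover, $\norm{f}_{\CC^{4k+5}}=O(\varepsilon^{-4k-5})$ for each fixed $k$. All the coefficients of $f$ vanish. By \eqref{remainder}, the probability that some eigenvalue lies at distance at least $\varepsilon$ from $\Sigma$ is at most
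$$N\,\E\Big[\tr f\big(P(X^N,Z^N)\big)\Big]=O\big(N^{\alpha(4k+5)-2k-1}\big).$$
Since $\alpha<1/2$, this is summable in $N$ when $k$ is large enough, and the Borel--Cantelli lemma concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bipz}
Br\'ezin, E., Itzykson, C., Parisi, G., \& Zuber, J.-B. (1978). Planar diagrams. \emph{Communications in Mathematical Physics}, 59, 35--51.

\bibitem{cgtv}
Chen, C.-F., Garza-Vargas, J., Tropp, J. A., \& van Handel, R. (2026). A new approach to strong convergence. \emph{Annals of Mathematics}, 203.

\bibitem{cgv}
Chen, C.-F., Garza-Vargas, J., \& van Handel, R. (2024). A new approach to strong convergence II. The classical ensembles. arXiv:2412.00593.

\bibitem{cgp}
Collins, B., Guionnet, A., \& Parraud, F. (2022). On the operator norm of non-commutative polynomials in deterministic matrices and iid GUE matrices. \emph{Cambridge Journal of Mathematics}, 10(1), 195--260.

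\bibitem{cn}
Collins, B., \& Nagatsu, M. (2026). Smooth multi-trace statistics of classical ensembles: large $N$ expansions, cumulants, and matrix integrals. arXiv:2602.04614.

\bibitem{em}
Ercolani, N. M., \& McLaughlin, K. D. T.-R. (2003). Asymptotics of the partition function for random matrices via Riemann--Hilbert techniques and applications to graphical enumeration. \emph{International Mathematics Research Notices}, 2003(14), 755--820.

\bibitem{ht}
Haagerup, U., \& Thorbj\o rnsen, S. (2005). A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group. \emph{Annals of Mathematics}, 162, 711--775.

\bibitem{ht12}
Haagerup, U., \& Thorbj\o rnsen, S. (2012). Asymptotic expansions for the Gaussian unitary ensemble. \emph{Infinite Dimensional Analysis, Quantum Probability and Related Topics}, 15(1), 1250003.

\bibitem{hz}
Harer, J., \& Zagier, D. (1986). The Euler characteristic of the moduli space of curves. \emph{Inventiones Mathematicae}, 85, 457--485.

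\bibitem{thooft}
't Hooft, G. (1974). A planar diagram theory for strong interactions. \emph{Nuclear Physics B}, 72, 461--473.

\bibitem{hor}
H\"ormander, L. (1990). \emph{The Analysis of Linear Partial Differential Operators I} (2nd ed.). Springer.

\bibitem{jekel}
Jekel, D. (2024). Combinatorial aspects of Parraud's asymptotic expansion for GUE matrices. arXiv:2402.08024.

\bibitem{jnp}
Jekel, D., Nikitopoulos, E. A., \& Parraud, F. (2026). Asymptotic expansion for transport maps between laws of multimatrix models. arXiv:2604.03213.

\bibitem{ns}
Nica, A., \& Speicher, R. (2006). \emph{Lectures on the Combinatorics of Free Probability}. Cambridge University Press.

\bibitem{par}
Parraud, F. (2023). Asymptotic expansion of smooth functions in polynomials in deterministic matrices and iid GUE matrices. \emph{Communications in Mathematical Physics}, 399, 249--294. arXiv:2011.04146.

\bibitem{partensor}
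Parraud, F. (2024). The spectrum of a tensor of random and deterministic matrices. arXiv:2410.04481.

\bibitem{schultz}
Schultz, H. (2005). Non-commutative polynomials of independent Gaussian random matrices. The real and symplectic cases. \emph{Probability Theory and Related Fields}, 131, 261--309.

\bibitem{voi}
Voiculescu, D. (1991). Limit laws for random matrices and free products. \emph{Inventiones Mathematicae}, 104, 201--220.

\end{thebibliography}

\end{document}
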